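\documentclass[12pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newenvironment{proof}{\noindent {\em Proof.}}{\hfill $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\B}{\mathcal B}

\begin{document}
\title{The Stability of Area-Decreasing Solutions to the Minimal Surface System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the graph of an area-decreasing solution to the minimal surface system is stable, in every dimension and codimension. The proof is based on a maximum principle for Jacobi fields. It applies to minimal maps from a manifold of non-negative sectional curvature to one of non-positive sectional curvature. We show by examples that the assumption on the domain cannot be removed, and that the earlier bound of Lee and Tsui is optimal without it. We also give a dimension-independent condition under which a minimal graph is the only minimal submanifold with its boundary. The full statements are Theorems~3.2, 4.1 and 5.1.
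\end{abstract}

\section{Introduction}
Let $\Omega$ be a domain in $\R^n$. The graph of a smooth map $f:\Omega\to\R^m$ is a minimal submanifold of $\R^{n+m}$ exactly when $f$ solves the minimal surface system
\begin{equation}\label{mss}
\sum_{i,j=1}^n\frac{\partial}{\partial x^i}\Big(\sqrt{\det G}\,G^{ij}\frac{\partial f^\alpha}{\partial x^j}\Big)=0,\qquad \alpha=1,\dots,m,
\end{equation}
where $G=I+(df)^Tdf$ and $(G^{ij})=G^{-1}$. For $m=1$ the volume is a convex functional of $f$, so a solution is stable and is determined by its boundary values. Lawson and Osserman \cite{lo} showed that both properties fail for $n=m=2$. In higher codimension one therefore restricts the singular values $\lambda_1\geq\lambda_2\geq\cdots\geq0$ of $df$.

\begin{dfn}
A map $f$ between Riemannian manifolds is area-decreasing if $|\wedge^2df|=\lambda_1\lambda_2\leq1$ at every point. It is strictly area-decreasing where the inequality is strict.
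\end{dfn}

This class contains all distance-decreasing maps ($\lambda_1\leq1$) and all maps of rank one. Lee and Wang \cite{lw}, extending \cite{lw0}, proved that a minimal graph is stable if $f$ is distance-decreasing. They also proved stability if $|\wedge^2df|\leq\frac1{p-1}$, where $p\geq2$ bounds the rank of $df$. Lee and Tsui \cite{lt} obtained stability on the closure of the region
\begin{equation}\label{region}
\lambda_i\lambda_j<1\ \ (i\neq j),\qquad \prod_i(1-\lambda_i^2)+\sum_i\lambda_i^2\prod_{j\neq i}(1-\lambda_j^2)>0,
\end{equation}
where the volume integrand is convex, and deduced the bound $\frac1{\sqrt{p-1}}$. Recently Tsai and Wang \cite{tw} constructed a calibration for area-decreasing minimal graphs of codimension two. In general codimension their construction applies when $|\wedge^2df|\leq\frac{\varepsilon}{p-1}$, with $\varepsilon$ an absolute constant.

From rank three on, convexity fails on part of the area-decreasing class, for instance at $(\lambda,\lambda^{-1},\lambda^{-1})$ for every $\lambda>1$. Our main result is that stability holds on the whole class.

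\vskip 10pt\noindent
{\bf Theorem A (see Theorem 3.2)} {\it If $f:\Omega\subset\R^n\to\R^m$ is an area-decreasing solution of (\ref{mss}), then the graph of $f$ is stable. It is strictly stable over every compact subdomain of $\Omega$.}
\vskip 10pt

The area-decreasing condition says that a certain symmetric tensor $S$ is two-non-negative, that is, the sum of its two least eigenvalues is non-negative. This tensor was used with the maximum principle by Tsui and Wang \cite{tsw} for the mean curvature flow, and by Savas-Halilaj and Smoczyk \cite{ss} for minimal maps. We consider $S$ on the normal bundle and couple it to a Jacobi field $V$. The new point is that two-positivity of $S-V\otimes V$ propagates from the boundary to the interior (Theorem 3.1). J\"ager and Kaul \cite{jk} proved a maximum principle in the same spirit for Jacobi fields along harmonic maps.

We prove Theorem A for minimal maps $f:M\to N$ with sectional curvatures $K_M\geq0\geq K_N$. The criteria of \cite{lw,lt} require only $K_N\leq0$. The next result shows that this difference is unavoidable.

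\vskip 10pt\noindent
{\bf Theorem B (see Theorem 4.1)} {\it For every $p\geq2$ and every $c>\frac1{\sqrt{p-1}}$, there is a minimal map of rank $p$ from a compact Riemannian manifold with boundary into Euclidean space that has $|\wedge^2df|\equiv c$ and an unstable graph.}
\vskip 10pt

Uniqueness for the Dirichlet problem is known among distance-decreasing maps \cite{lw}. It is also known among maps whose singular values, or their squares, lie in suitable convex sets \cite{lot,lyz,jly}. It is natural to ask whether uniqueness holds among all area-decreasing maps, and whether their graphs minimize volume. We do not settle these two questions, since Theorem A yields only local uniqueness (Remark 1). We do obtain a global result, with no restriction on the competitor and with a constant independent of $n$ and $m$.

\vskip 10pt\noindent
{\bf Theorem C (see Theorem 5.1)} {\it Suppose $f$ solves (\ref{mss}) on a ball and $\lambda_1^2\leq\frac18$. Then the graph of $f$ is the only compact $n$-dimensional minimal submanifold with its boundary, and it is volume-minimizing.}
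\vskip 10pt

\section{A Laplacian formula for graphs}
Let $M^n$ and $N^m$ be Riemannian manifolds, with $M$ connected and $n\geq2$. Let $\Sigma\subset M\times N$ be the graph of a smooth map $f$, and assume that $\Sigma$ is minimal. We identify $\Sigma$ with $M$. Replacing $N$ by $N\times\R^l$ does not affect stability or the sign of the curvature, so we assume $m>n$.

Write $\nabla$ for the connections induced on $\Sigma$ and its normal bundle, and $\bar\nabla$ for the ambient connection. Let $A$ be the second fundamental form and $A^\xi$ the shape operator of a normal vector $\xi$. For an orthonormal tangent frame $\{e_k\}$, put $\mathcal RX=\sum_kR(X,e_k)e_k$, where $\la R(X,Y)Y,X\ra$ has the sign of the sectional curvature of $M\times N$. The symmetric operator $\mathcal R$ preserves $TM$ and $TN$. Hence
\[
\la\mathcal R\xi,\xi\ra=\rho_M(\xi)+\rho_N(\xi),
\]
where $\rho_M$ and $\rho_N$ are the contributions of the two factors. If $K_M\geq0\geq K_N$, these quadratic forms satisfy $\rho_M\geq0\geq\rho_N$. Define $\B$ on the normal bundle by $\la\B\xi,\eta\ra=\tr(A^\xi A^\eta)+\la\mathcal R\xi,\eta\ra$. The second variation of volume and the Jacobi operator are
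\[
I(V)=\int_\Sigma\big(|\nabla V|^2-\la\B V,V\ra\big),\qquad L=-\Delta-\B .
\]

Let $J$ be the parallel endomorphism equal to $-1$ on $TM$ and to $1$ on $TN$. For normal $\xi$ and tangent $X$, set
\[
S\xi=(J\xi)^\perp,\qquad Z\xi=(J\xi)^\top,\qquad S'X=-(JX)^\top .
\]
At a given point, choose orthonormal bases $\{a_i\}$ of $TM$ and $\{b_\alpha\}$ of $TN$ with $df(a_i)=\lambda_ib_i$, and put $\lambda_\alpha=0$ for $\alpha>n$. The vectors
\[
e_i=\frac{a_i+\lambda_ib_i}{\sqrt{1+\lambda_i^2}},\qquad \nu_\alpha=\frac{b_\alpha-\lambda_\alpha a_\alpha}{\sqrt{1+\lambda_\alpha^2}}
\]
form orthonormal bases of the tangent and normal spaces, and
\[
S\nu_\alpha=s_\alpha\nu_\alpha,\quad S'e_i=s_ie_i,\quad Z\nu_\alpha=z_\alpha e_\alpha,\qquad
s_\alpha=\frac{1-\lambda_\alpha^2}{1+\lambda_\alpha^2},\quad z_\alpha=\sqrt{1-s_\alpha^2}.
\]
Terms containing $a_\alpha$ or $e_\alpha$ with $\alpha>n$ have coefficient zero. We have $-1<s_1\leq\cdots\leq s_m\leq1$, and $s_1+s_2$ has the sign of $1-\lambda_1\lambda_2$. So $f$ is area-decreasing if and only if $S$ is two-non-negative. Under the inclusion $e_i\mapsto\nu_i$, the operators $S'$ and $Z$ become $S$ and $\sqrt{1-S^2}$.

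Fix an interior point $x$. We always extend normal vectors at $x$ by parallel transport along radial geodesics, so that $\nabla\xi=0$ and $\Delta\xi=0$ at $x$. Then $\bar\nabla_{e_k}\xi=-A^\xi e_k$ at $x$. With $h^\alpha_{ik}=\la A(e_i,e_k),\nu_\alpha\ra$ and $S_{\alpha\beta}=\la S\nu_\alpha,\nu_\beta\ra$, this gives
\begin{equation}\label{gradS}
\nabla_kS_{\alpha\beta}=-z_\beta h^\alpha_{\beta k}-z_\alpha h^\beta_{\alpha k}.
\end{equation}
Since $\Sigma$ is minimal, the Codazzi equation gives $\sum_k(\nabla_kA^\xi)e_k=-(\mathcal R\xi)^\top$. In a tangent frame that is geodesic at $x$, therefore,
\[
\sum_k\bar\nabla_{e_k}\bar\nabla_{e_k}\xi=-\sum_kA(e_k,A^\xi e_k)+(\mathcal R\xi)^\top=-\B\xi+\mathcal R\xi .
\]
Because $\la S\xi,\xi\ra=\la J\xi,\xi\ra$ and $J$ is parallel, we obtain
\[
\tfrac12\Delta\la S\xi,\xi\ra=-\sum_k\la S'A^\xi e_k,A^\xi e_k\ra-\la S\xi,\B\xi\ra-\rho_M(\xi)+\rho_N(\xi).
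\]

Now let $V$ be a normal field with $LV=\kappa V$, where $\kappa$ is a constant. Then
\[
\tfrac12\Delta\la V,\xi\ra^2=\sum_k\la\nabla_kV,\xi\ra^2-\la V,\xi\ra\la V,\B\xi\ra-\kappa\la V,\xi\ra^2 .
\]
Put $\hat S=S-V\otimes V$. Suppose $\xi$ is a unit eigenvector of $\hat S$ at $x$, with eigenvalue $\tau$, and write
\[
\varphi=\la\hat S\xi,\xi\ra,\qquad p_k=A^\xi e_k,\qquad q_k=\la\nabla_kV,\xi\ra .
\]
Subtract the two Laplacians and use $\la\hat S\xi,\B\xi\ra=\tau\big(\sum_k|p_k|^2+\rho_M(\xi)+\rho_N(\xi)\big)$. At $x$ we get
\begin{align}
\tfrac12\nabla_k\varphi={}&-\la Z\xi,p_k\ra-\la V,\xi\ra q_k,\label{grad}\\
\tfrac12\Delta\varphi={}&-\sum_k\big(\la(S'+\tau)p_k,p_k\ra+q_k^2\big)\notag\\
&-(1+\tau)\rho_M(\xi)+(1-\tau)\rho_N(\xi)+\kappa\la V,\xi\ra^2.\label{lap}
\end{align}

\section{The stability of area-decreasing minimal maps}
We call $\Sigma$ {\it stable} if $I(V)\geq0$ for all compactly supported normal fields $V$ that vanish on the boundary. We call it {\it strictly stable} if, in addition, equality forces $V=0$. A {\it compact domain} will be connected, with smooth nonempty boundary.

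The sum in (\ref{lap}) need not have a sign. The following lemma compares it with the square of (\ref{grad}).

\begin{lem}\label{alg}
Let $S$ be a symmetric matrix with $-1\leq S\leq1$, and let $Z=\sqrt{1-S^2}$. Let $\xi$ be a unit vector and $\gamma$ a real number. Suppose that $\tau=\la S\xi,\xi\ra-\gamma^2$ lies in $(-1,1)$ and that $S+\tau\geq2\tau\,\xi\otimes\xi$. Then for every vector $p$ and every real $q$,
\[
\la(S+\tau)p,p\ra+q^2\geq\frac{2\tau}{1-\tau^2}\big(\la Z\xi,p\ra+\gamma q\big)^2 .
\]
\end{lem}
\begin{proof}
We may assume that $P=S+\tau$ is invertible. Otherwise replace $S$ by $S+\epsilon(1-S)\geq S$, increase $|\gamma|$ so that $\tau$ is unchanged, and let $\epsilon\to0$ at the end.

Put $\tilde P=P\oplus1$ and $w=(Z\xi,\gamma)$. We must show that
\[
Q=\tilde P-\frac{2\tau}{1-\tau^2}\,w\otimes w
\]
is non-negative. From $Z^2=(1-\tau^2)-(S-\tau)P$ we get
\[
\la\tilde P^{-1}w,w\ra=(1-\tau^2)\la P^{-1}\xi,\xi\ra-\la(S-\tau)\xi,\xi\ra+\gamma^2=(1-\tau^2)\la P^{-1}\xi,\xi\ra .
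\]
The formula for the determinant of a rank one perturbation now gives
\[
\det Q=\big(1-2\tau\la P^{-1}\xi,\xi\ra\big)\det P=\det(P-2\tau\,\xi\otimes\xi)\geq0 .
\]
It remains to check that $Q$ has at most one non-positive eigenvalue. If $\tau\geq0$, then $\tilde P>0$, and $Q$ agrees with $\tilde P$ on $w^\perp$. If $\tau<0$, then $P$ is invertible and non-negative on $\xi^\perp$. So $\tilde P$ has at most one non-positive eigenvalue, and the same holds for $Q\geq\tilde P$.
\end{proof}

We use Calabi's form of the strong maximum principle \cite{ca}. Let $u\geq0$ be continuous on a connected open set, and let $C$ be a constant. Suppose that near each point $x$ there is a smooth $\psi\geq u$ with $\psi(x)=u(x)$ and $\Delta\psi\leq C(\psi+|\nabla\psi|)$ at $x$. Then $u>0$ everywhere or $u\equiv0$.

\begin{lem}\label{dich}
Assume $K_M\geq0\geq K_N$. Let $LV=\kappa V$, with $\kappa\leq0$, on a connected open subset of the interior of $\Sigma$. Suppose that the eigenvalues $\tau_1\leq\cdots\leq\tau_m$ of $\hat S=S-V\otimes V$ satisfy
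\[
\tau_1+\tau_2\geq0,\qquad \tau_1+c\geq0
\]
for a constant $c\in(0,1)$. Then each of the functions $\tau_1+c$ and $\tau_1+\tau_r$, $2\leq r\leq m$, is either positive everywhere or identically zero.
\end{lem}
\begin{proof}
At a point $x$, take orthonormal eigenvectors $\xi_j$ of $\hat S$ and put $\varphi_j=\la\hat S\xi_j,\xi_j\ra$. Since $\tau_i+\tau_j\geq0$ for $i\neq j$, we have
\[
S+\tau_j\geq\hat S+\tau_j\geq2\tau_j\,\xi_j\otimes\xi_j .
\]
If $|\tau_j|<1$, Lemma \ref{alg} applies with $\gamma=\la V,\xi_j\ra$. The last three terms of (\ref{lap}) are non-positive, so (\ref{grad}) and (\ref{lap}) give
\begin{equation}\label{key}
\Delta\varphi_j\leq-F(\tau_j,\nabla\varphi_j)\ \text{ at }x,\qquad\text{where } F(\tau,X)=\frac{\tau|X|^2}{1-\tau^2}.
\end{equation}

We argue by induction on $r$. If $\tau_1+\tau_j>0$ for some $2\leq j<r$, there is nothing to prove. So assume $\tau_1+\tau_j\equiv0$ for all such $j$. We show that the zero set of $u=\tau_1+\tau_r$ is open.

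On a small neighborhood of a zero of $u$, the numbers $\tau_1,\dots,\tau_r$ stay in a compact subset of $(-1,1)$, and $|\nabla\hat S|$ is bounded. The function $F$ is locally Lipschitz, and $F(-\tau,-X)=-F(\tau,X)$. Hence (\ref{key}) yields, at each point $x$ of this neighborhood,
\[
\Delta(\varphi_1+\varphi_j)\leq C\big(\tau_1+\tau_j+|\nabla(\varphi_1+\varphi_j)|\big),\qquad 2\leq j\leq r,
\]
with $C$ independent of $x$. For $j<r$ the right side vanishes, because $\varphi_1+\varphi_j$ is non-negative and equals zero at $x$. Set
\[
\psi=\sum_{j=2}^r(\varphi_1+\varphi_j)=(r-2)\varphi_1+\sum_{j=1}^r\varphi_j .
\]
The variational characterization of eigenvalues gives $\psi\geq\sum_{j=2}^r(\tau_1+\tau_j)=u$, with equality at $x$. Moreover $\Delta\psi\leq C(\psi+|\nabla\psi|)$ at $x$. By the strong maximum principle, $u$ vanishes on the neighborhood.

For $\tau_1+c$ the argument is the same, with $\psi=\varphi_1+c$ and $F(c,0)=0$.
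\end{proof}

This gives the maximum principle for Jacobi fields.

\begin{thm}\label{mp}
Assume $K_M\geq0\geq K_N$, and let $f$ be an area-decreasing minimal map on a compact domain $D$. Let $V$ be a normal field, continuous on $D$, with $LV=\kappa V$ in the interior and $\kappa\leq0$. If $S-V\otimes V$ is two-positive on $\partial D$, then it is two-positive on $D$.
\end{thm}
\begin{proof}
Let $\tau_j(t)$ be the eigenvalues of $S-tV\otimes V$ for $0\leq t\leq1$. They are non-increasing in $t$. On $\partial D$ we have $\tau_1(1)>-\tau_2(1)\geq-1$. So we can choose $c\in(0,1)$ with $s_1+c>0$ on $D$ and $\tau_1(1)+c>0$ on $\partial D$. The function
\[
u_t=\min\{\tau_1(t)+\tau_2(t),\ \tau_1(t)+c\}
\]
is positive on $\partial D$ for every $t$, and $u_0\geq0$ on $D$. By Lemma \ref{dich}, applied to $\sqrt t\,V$, the inequality $u_t\geq0$ on $D$ implies $u_t>0$ on $D$. The set of $t$ for which it holds is therefore nonempty, open and closed in $[0,1]$. Hence $u_1>0$.
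\end{proof}

Theorem \ref{mp} says nothing when $\lambda_1\lambda_2\equiv1$. In that case the second variation splits.

\begin{lem}\label{split}
Assume $K_M\geq0\geq K_N$, that $M$ has no boundary, and that $s_1+s_2\equiv0$. Then there is an integer $r\geq2$ and a function $0\leq a<1$ such that
\[
s_1=-a,\qquad s_2=\cdots=s_r=a<s_{r+1}
\]
everywhere. The bundle $E$ spanned by $\nu_1,\dots,\nu_r$ is parallel and is preserved by $\B$. Every compactly supported section $V$ of $E$ satisfies $I(V)\geq\frac34\int|\nabla V|^2$.
\end{lem}
\begin{proof}
The first assertion follows from Lemma \ref{dich} with $V=0$, applied on relatively compact open sets. Since $a<1$, we have $r\leq n<m$, and $z=\sqrt{1-a^2}=z_1=\cdots=z_r$ is positive. The gap $s_r<s_{r+1}$ makes $E$ a smooth bundle.

Fix a point $x$ and an index $2\leq j\leq r$. The function $S_{11}+S_{jj}$ is non-negative and vanishes at $x$. So its gradient vanishes there and its Hessian is non-negative. By (\ref{gradS}),
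\begin{equation}\label{e0}
h^j_{jk}=-h^1_{1k}.
\end{equation}
By (\ref{lap}), $-\frac12\Delta(S_{11}+S_{jj})$ equals
\[
\sum_{\alpha\in\{1,j\}}\Big(\sum_{i,k}(s_i+s_\alpha)(h^\alpha_{ik})^2+(1+s_\alpha)\rho_M(\nu_\alpha)-(1-s_\alpha)\rho_N(\nu_\alpha)\Big).
\]
The terms with $i=\alpha$ cancel by (\ref{e0}). All the other terms are non-negative, so they vanish. Thus the Hessian of $S_{11}+S_{jj}$ is zero at $x$, and
\begin{equation}\label{e1}
(s_i+s_\alpha)h^\alpha_{ik}=0,\qquad \rho_M(\nu_\alpha)=\rho_N(\nu_\alpha)=0\qquad(\alpha\leq r,\ i\neq\alpha).
\end{equation}

Next take $\alpha\in\{1,j\}$ and $\beta\notin\{1,j\}$. At time $t$ along the geodesic from $x$ with velocity $e_k$, replace $\nu_\alpha$ by $\cos(\eta t)\nu_\alpha+\sin(\eta t)\nu_\beta$, where $\eta\in\R$. Two-non-negativity of $S$ gives
\[
0\leq\big(2\eta\nabla_kS_{\alpha\beta}+\eta^2(s_\beta-s_\alpha)\big)t^2+o(t^2).
\]
As $\eta$ is arbitrary, $\nabla_kS_{\alpha\beta}=0$. Letting $j$ vary, we conclude that
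\begin{equation}\label{e2}
\nabla S_{\alpha\beta}=0\ \text{ for }\alpha\leq r<\beta,\ \text{ and, if $r\geq3$, for distinct }\alpha,\beta\leq r.
\end{equation}

Let $\alpha\leq r<\beta$, and let $\xi,\zeta$ be sections of $E,E^\perp$ equal to $\nu_\alpha,\nu_\beta$ at $x$. Differentiating $\la S\xi,\zeta\ra=\la\xi,\zeta\ra=0$ gives
\[
(s_\beta-s_\alpha)\la\nabla\xi,\zeta\ra=-\nabla S_{\alpha\beta}=0 .
\]
So $E$ is parallel. By (\ref{e1}), $h^\alpha_{ik}=0$ for $i>r$. Then (\ref{gradS}) and (\ref{e2}) give $h^\beta_{\alpha k}=0$. Hence $A^{\nu_\alpha}$ is supported on the first $r\times r$ block and $A^{\nu_\beta}$ on the complementary block. The forms $\rho_M$ and $\rho_N$ are semidefinite, so (\ref{e1}) also gives $\mathcal R\nu_\alpha=0$. It follows that $\B$ preserves $E$. In the rest of the proof all indices are at most $r$.

Suppose $r\geq3$. We claim that $h^\alpha_{\alpha k}=0$ for all $\alpha$ and $k$. If $a(x)=0$, the argument for (\ref{e0}) gives $h^\alpha_{\alpha k}=-h^\beta_{\beta k}$ for all $\alpha\neq\beta$, and the claim follows. Now let $a(x)>0$. For $k\geq2$, choose $j\geq2$ with $j\neq k$. Then $h^1_{1k}=-h^j_{kj}=0$ by (\ref{e0}) and (\ref{e1}). For $k=1$, equations (\ref{gradS}), (\ref{e2}) and (\ref{e0}) give $h^1_{jj}=-h^j_{1j}=h^1_{11}$ for every $j\geq2$. Minimality then gives $rh^1_{11}=0$, and the claim follows from (\ref{e0}).

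By the claim and (\ref{e2}), $h^\alpha_{\beta k}$ is skew in $\alpha,\beta$. It is also symmetric in $\beta,k$, so it vanishes. Therefore $\B=0$ on $E$, and $I(V)=\int|\nabla V|^2$.

Suppose $r=2$. By (\ref{e0}) and minimality, the two blocks have the form
\[
A^{\nu_1}=\begin{pmatrix}u&v\\v&-u\end{pmatrix},\qquad A^{\nu_2}=\begin{pmatrix}v&-u\\-u&-v\end{pmatrix}.
\]
Thus $\B$ acts on $E$ as the scalar $b=2(u^2+v^2)$. Formulas (\ref{gradS}) and (\ref{lap}) give
\[
\nabla S_{11}=-\nabla S_{22}=-2z(u,v),\quad \nabla S_{12}=-2z(v,-u),\quad \Delta S_{11}=-\Delta S_{22}=2ab .
\]
Since $a^2=\frac12\tr(S|_E)^2$ is smooth and $E$ is parallel,
\[
|\nabla a^2|^2=8a^2z^2b,\qquad \Delta a^2=8z^2b-4a^2b .
\]
Consequently
\[
\Delta z=-\frac{\Delta a^2}{2z}-\frac{|\nabla a^2|^2}{4z^3}=-4bz .
\]
Multiply by $|V|^2/z$ and integrate by parts. This gives $4\int b|V|^2\leq\int|\nabla V|^2$, which is the required inequality.
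\end{proof}

\begin{thm}\label{main}
Let $M$ be a connected Riemannian manifold with non-negative sectional curvature, and let $N$ have non-positive sectional curvature. Suppose that $f:M\to N$ is area-decreasing and that its graph $\Sigma$ is minimal. Then $\Sigma$ is stable. It is strictly stable in each of the following cases:

(i) $M$ is noncompact and has no boundary.

(ii) $M$ is a compact domain and $f$ is strictly area-decreasing on $\partial M$.
\end{thm}
\begin{proof}
First let $D$ be a compact domain with $s_1+s_2>0$ on $\partial D$. Let $V\neq0$ be a first Dirichlet eigenfield of $L$ on $D$, with eigenvalue $\kappa$. If $\kappa\leq0$, Theorem \ref{mp} applies to every multiple of $V$. Then $S-tV\otimes V$ is two-positive for all $t>0$, which is impossible at a point where $V\neq0$. Hence $\kappa>0$. This proves (ii).

We next show that the first Dirichlet eigenvalue is positive on every compact domain $D$ in the interior of $M$. By Lemma \ref{dich} with $V=0$, either $s_1+s_2>0$ throughout the interior, or $s_1+s_2\equiv0$. The first case has just been treated.

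In the second case, Lemma \ref{split} shows that $L$ preserves the splitting $E\oplus E^\perp$, and that its first Dirichlet eigenvalue on $E$ is positive. Suppose that $V\neq0$ is a Dirichlet eigenfield in $E^\perp$ with eigenvalue $\kappa\leq0$. Let $\omega_t$ be the least eigenvalue of $S-tV\otimes V$ on $E^\perp$. We have $\omega_0>a$ on $D$, and $\omega_t>a$ on $\partial D$ for all $t$. Where $V\neq0$, $\omega_t\to-\infty$ as $t\to\infty$. So there is a first $t$ for which $\omega_t-a$ vanishes somewhere. For this $t$, the eigenvalues of $S-tV\otimes V$ satisfy
\[
\tau_1=-a,\qquad \tau_2=\cdots=\tau_r=a,\qquad \tau_{r+1}=\omega_t .
\]
Thus $\tau_1+\tau_{r+1}$ has an interior zero but is positive on $\partial D$. This contradicts Lemma \ref{dich}, applied with any $c\in(\max_Da,1)$.

This proves (i). In general, every admissible field is an $H^1$ limit of fields supported in such domains $D$. When $M$ is closed, this is because a point has zero capacity for $n\geq2$. Hence $\Sigma$ is stable.
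\end{proof}

\begin{rem}
Let $\Omega\subset\R^n$ be smooth and bounded. Let $f\in C^\infty(\overline\Omega,\R^m)$ be an area-decreasing solution of (\ref{mss}) that is strictly area-decreasing on $\partial\Omega$. By case (ii), the linearization of (\ref{mss}) at $f$ is invertible under Dirichlet conditions. By the inverse function theorem, $f$ is isolated in $C^{2,\alpha}(\overline\Omega)$ among the solutions with its boundary values, and it persists under small changes of those values.
\end{rem}

\section{The role of the curvature of the domain}
In this section we construct unstable minimal graphs over manifolds on which no curvature condition is imposed.

\begin{thm}\label{example}
Let $p\geq2$ and $c>\frac1{\sqrt{p-1}}$. There are a compact Riemannian manifold $M^{p+1}$ with boundary and a map $f:M\to\R^{2p-2}$ of rank $p$, such that $|\wedge^2df|\equiv c$ and the graph of $f$ is minimal and unstable.
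\end{thm}
\begin{proof}
Put $k=p-1$, and fix $0<\mu_0\leq\min\{c,\sqrt c\}$ so small that
\begin{equation}\label{choice}
kc^2>1+(k-1)\mu_0^2 .
\end{equation}
Let $\mu:[\frac12,T]\to(0,\mu_0]$ be a smooth function of $t$ that equals $\mu_0$ on $[1,T]$. It will be specified further below, together with $T>1$. Set
\[
\lambda=\frac c\mu\geq1,\qquad \alpha=\frac{\lambda^2}{1+\lambda^2},\qquad \beta=\frac{\mu^2}{1+\mu^2},
\]
and define $w>0$ by $tw'=\frac{k\beta}{\alpha}w$ and $w(1)=1$. On $M=[\frac12,T]\times(S^1)^{k+1}$ consider
\[
g=\frac{dt^2}{\lambda^2}+\frac{t^2}{k\mu^2}\sum_{j=1}^kd\theta_j^2+b(t)^2d\theta_0^2,\qquad f=\frac t{\sqrt k}\,(e^{i\theta_1},\dots,e^{i\theta_k})\in\mathbb C^k .
\]
The singular values of $df$ are $\lambda$, then $\mu$ with multiplicity $k$, and $0$. So $f$ has rank $p$ and $|\wedge^2df|=c$. The induced metric on the graph is
\[
\frac{dt^2}{\alpha}+\frac{t^2}{k\beta}\sum_{j=1}^kd\theta_j^2+b^2d\theta_0^2 .
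\]
Choose $b>0$ so that its volume density is $w/\alpha$. Then
\[
\Delta f=\Big(\frac{\alpha w'}{w}-\frac{k\beta}{t}\Big)\frac ft=0 .
\]
The mean curvature vector is thus tangent to $M$ and normal to the graph, so it vanishes.

Now vary $f$ to $(1+\epsilon\phi(t)/t)f$, where $\phi(\frac12)=\phi(T)=0$. Up to a constant factor, the volume of the graph is
\[
\int\Big(1+\alpha\big(2\epsilon\phi'+\epsilon^2\phi'^2\big)\Big)^{1/2}\Big(1+\beta\Big(\frac{2\epsilon\phi}t+\frac{\epsilon^2\phi^2}{t^2}\Big)\Big)^{k/2}\frac w\alpha\,dt .
\]
Its second derivative at $\epsilon=0$ is
\begin{equation}\label{Q}
\int\Big((1-\alpha)\phi'^2+2k\beta\frac{\phi\phi'}t+\frac{k\beta}\alpha\big(1+(k-2)\beta\big)\frac{\phi^2}{t^2}\Big)w\,dt .
\end{equation}

For $t\geq1$ the coefficients $\alpha,\beta$ are constant, and $w=t^\gamma$ with $\gamma=k\beta/\alpha$. Put $\sigma=k\beta/(1-\alpha)=\gamma\lambda^2\geq\gamma$. For $\phi=t^{-\sigma}$ the integrand equals
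\[
\gamma\,\frac{1+(k-1)\mu_0^2-kc^2}{1+\mu_0^2}\;t^{\gamma-2\sigma-2}.
\]
By (\ref{choice}), its integral over $[1,\infty)$ is a negative number. We take $\phi=t^{-\sigma}-T^{-\sigma}$ on $[1,T]$. This changes the integral over $[1,T]$ by $O(T^{-\sigma}+T^{\gamma-2\sigma})$. So we can fix $T$ such that $[1,T]$ contributes a negative amount to (\ref{Q}).

On $[\frac12,1]$ take $\phi$ linear, with $\phi(\frac12)=0$ and $\phi$ continuous at $1$. Let $\mu=\delta$ on $[\frac12,1-\delta]$, where $\delta>0$ is small. Since $w\leq1$ and $\alpha\geq\frac12$ on $[\frac12,1]$, the integrand is $O(\delta^2)$ on $[\frac12,1-\delta]$ and is bounded independently of $\delta$ on $[1-\delta,1]$. Hence (\ref{Q}) is negative for small $\delta$. It stays negative after $\phi$ is approximated in $H^1$ by smooth functions of compact support.
\end{proof}

\begin{rem}
For $p\geq3$ we may take $c<1$, so Theorem \ref{main} is false without an assumption on $M$. For every $p\geq2$, the constant $\frac1{\sqrt{p-1}}$ of \cite{lt} is the best possible for arbitrary $M$. We do not know whether the constant $1$ is the best possible when $K_M\geq0$.
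\end{rem}

\section{A criterion for uniqueness}
We return to $\R^n\times\R^m$, with $m$ arbitrary. We compare two minimal submanifolds by means of the function
\[
\Phi(p,q)=\la J(p-q),p-q\ra,\qquad J=\operatorname{diag}(-I_n,I_m).
\]
Y. Li \cite{li} used the indefinite distance to prove uniqueness for maximal spacelike graphs in $\R^{n,m}$. The next two lemmas show that it also obeys a maximum principle on Euclidean minimal submanifolds, whatever their tangent planes are.

\begin{lem}\label{planes}
Any two $n$-planes $T,T'\subset\R^{n+m}$ have orthonormal bases $\{e_i\}$, $\{e_i'\}$ with $\sum_i\Phi(e_i,e_i')\geq0$.
\end{lem}
\begin{proof}
By the singular value decomposition, we can choose the bases so that the orthonormal vectors $d_i=-Je_i$ satisfy $\la d_i,e_j'\ra=c_i\delta_{ij}$ with $c_i\geq0$. Put $P=\sum_i(d_i\otimes d_i+e_i'\otimes e_i')$. Then
\[
\sum_i\Phi(e_i,e_i')=\tr(JP)+2\sum_ic_i .
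\]
The vectors $d_i\pm e_i'$ are mutually orthogonal, so the nonzero eigenvalues of $P$ are among the numbers $1\pm c_i$. The $n$ largest are the $1+c_i$. Hence the trace of $P$ over $\R^n\times\{0\}$ is at most $n+\sum c_i$. Since $\tr P=2n$, we get $\tr(JP)\geq-2\sum c_i$.
\end{proof}

Let $\Gamma\subset\R^{n+m}$ be compact, and let $W$ be a stationary $n$-varifold in $\R^{n+m}\setminus\Gamma$ with bounded support. Put $X=\Gamma\cup\operatorname{spt}W$. We need the following standard property (compare \cite{wh}).

\begin{quote}
$(*)$ If a smooth function $\phi$ has a local maximum on $X$ at $q_0\notin\Gamma$, then $\tr_{T'}D^2\phi(q_0)\leq0$ for some $n$-plane $T'$.
\end{quote}

Indeed, if all these traces were positive, we could make the maximum strict by subtracting a small multiple of $|q-q_0|^2$. Take a non-decreasing $\chi\geq0$ that is positive at $\phi(q_0)$ and vanishes below a slightly smaller value. The field $\chi(\phi)D\phi$, localized near $q_0$, would then have positive first variation. Applying $(*)$ to linear functions plus $\eta|q|^2$, with $\eta\to0$, shows that $X$ lies in the convex hull of $\Gamma$.

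\begin{lem}\label{two}
Let $\Sigma_1\subset\R^{n+m}$ be compact, and suppose that it is a smooth $n$-dimensional minimal submanifold away from a closed subset $\partial\Sigma_1$. Then the maximum of $\Phi$ on $\Sigma_1\times X$ is attained at a pair $(p,q)$ with $p\in\partial\Sigma_1$ or $q\in\Gamma$.
\end{lem}
\begin{proof}
It suffices to prove this for $\Phi+\eta|q|^2$ and let $\eta\to0$. Suppose that this function has a maximum at $(p_0,q_0)$, with $p_0\notin\partial\Sigma_1$ and $q_0\notin\Gamma$. Put
\[
\Psi(p,q)=\Phi(p,q)+\eta|q|^2-\tfrac\eta2|p-p_0|^2 .
\]
Then $\Psi(\cdot,q_0)$ has a nondegenerate maximum on $\Sigma_1$ at $p_0$. So $\phi(q)=\max_p\Psi(p,q)$ is smooth near $q_0$, and its restriction to $X$ has a maximum at $q_0$.

Given an $n$-plane $T'$, apply Lemma \ref{planes} to $T_{p_0}\Sigma_1$ and $T'$. Let $p_i(t)$ be the geodesic of $\Sigma_1$ from $p_0$ with velocity $e_i$. We have $\phi(q_0+te_i')\geq\Psi(p_i(t),q_0+te_i')$, with equality at $t=0$. By minimality, $\sum_ip_i''(0)=0$. Therefore
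\[
\tr_{T'}D^2\phi(q_0)\geq2\sum_i\Phi(e_i,e_i')+n\eta>0,
\]
contradicting $(*)$.
\end{proof}

\begin{thm}\label{unique}
Let $\Omega\subset\R^n$ be a convex domain with $B_r(0)\subset\Omega\subset B_R(0)$. Let $f$ be a smooth solution of (\ref{mss}) on $\Omega$ with $\lambda_1^2\leq\frac r{8R}$. Denote by $\Sigma$ and $\Gamma$ the graphs of its continuous extension over $\overline\Omega$ and $\partial\Omega$. Then every stationary $n$-varifold in $\R^{n+m}\setminus\Gamma$ with bounded support is supported in $\Sigma$. In particular:

(i) $f$ is the only solution in $C^2(\Omega)\cap C(\overline\Omega)$ with its boundary values.

(ii) $\Sigma$ is the unique mass-minimizing integral current with its boundary.
\end{thm}
\begin{proof}
We may assume $f(0)=0$. Put $\ell^2=\frac r{8R}\leq\frac18$, so that $f$ is $\ell$-Lipschitz. Define $X$ as above. It lies in $\overline\Omega\times\R^m$ by the convex hull property. Suppose that
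\[
\epsilon=\max_{(x,y)\in X}|y-f(x)|>0 .
\]
Choose $t>0$ so that $\delta=2\ell Rt$ equals $\frac49\epsilon$. Let $\Sigma_1=(1+t)\Sigma$. It is the graph of the $\ell$-Lipschitz solution $f_1(x)=(1+t)f(\frac x{1+t})$ over $(1+t)\overline\Omega$. We have
\[
|f_1-f|\leq\delta\ \text{ on }\overline\Omega,\qquad \operatorname{dist}\big(\overline\Omega,(1+t)\partial\Omega\big)\geq tr,
\]
the second inequality by convexity. Pairs of points on the same vertical plane show that
\[
\max_{\Sigma_1\times X}\Phi\geq(\epsilon-\delta)^2=\tfrac{25}{16}\delta^2 .
\]
Let $p=(x',f_1(x'))$ and $q=(x,y)$ be the maximizing pair given by Lemma \ref{two}. Write $d=|x'-x|$ and $Y=|f_1(x')-y|$, so that $\Phi(p,q)=Y^2-d^2$.

If $q\in\Gamma$, then $Y\leq\delta+\ell d$. Hence
\[
\Phi(p,q)\leq\frac{\delta^2}{1-\ell^2}\leq\frac87\delta^2,
\]
which is too small.

If $p\in\partial\Sigma_1$, then $d\geq tr$. Moving $x'$ toward $x$ by a small distance $h$ gives a value of $\Phi$ at least $(Y-\ell h)^2-(d-h)^2$. Maximality therefore forces $d\leq\ell Y$. Together with $Y\leq\epsilon+\delta+\ell d$, this gives
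\[
d\leq\frac{\ell(\epsilon+\delta)}{1-\ell^2}\leq\frac{26}7\ell\delta=\frac{13}{14}tr,
\]
again a contradiction. Hence $\epsilon=0$ and $X\subset\Sigma$. Assertion (i) follows at once.

For (ii), a minimizer with the boundary of $\Sigma$ exists, has compact support, and is stationary away from $\Gamma$. So it is supported in $\Sigma$. Its difference with $\Sigma$ is an $n$-cycle supported in a compact Lipschitz graph over $\R^n$, and hence is zero.
\end{proof}

\begin{rem}
The calibration criterion of \cite{tw} allows any domain and a large $\lambda_1$, but its constant decays with the rank. Neither it nor Theorem \ref{unique} contains the other. We do not know whether the conclusion of Theorem \ref{unique} holds for all distance-decreasing solutions on convex domains.
\end{rem}

\end{document}
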